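\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mN}{{\mathbb N}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\begin{document}

\title[The width of critical random trees]{Local limit theorems for the width of critical random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic probability that the largest generation of a critical Galton-Watson tree has a prescribed size. For trees conditioned on their total progeny we prove a local limit theorem for the width, valid for every offspring distribution with finite variance, and so for uniform labelled, plane and binary trees. For offspring distributions attracted to a stable law of index $\alpha\in(1,2]$, we give one explicit condition which is necessary and sufficient both for this theorem and for the local form of the tail theorems of Lindvall and of Borovkov and Vatutin. The condition always holds when $\alpha>1+1/\sqrt2$, and it can fail for every $\alpha<1+1/\sqrt2$.
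\end{abstract}

\maketitle

\section{Introduction}

The width $W$ of a rooted tree is the size of its largest generation. Its distribution in random trees has been investigated for fifty years. For a critical Galton-Watson tree (GW tree) with finite variance, Lindvall \cite{L76} showed that $\bP[W>n]\sim1/n$. Borovkov and Vatutin \cite{BV96} obtained $\bP[W>n]\sim(\alpha-1)/n$ when the offspring distribution is attracted to a stable law of index $\alpha\in(1,2]$. For trees with a given number of nodes, early estimates are due to Odlyzko and Wilf \cite{OW87} and the limit law to Tak\'acs \cite{T93}. Moments were treated in \cite{CMY00,DG04}, tail bounds in \cite{ADJ13}, and the stable case by Kersting \cite{K98}.

All these results concern the events $\{W>n\}$. The same restriction appears in the work of He \cite{H15} on local convergence. There the conditioning on $\{W>n\}$ is treated for every critical tree, but the conditioning on $\{W=n\}$ only for bounded offspring, and through ratio limits that leave the size of $\bP[W=n]$ undetermined. So the basic question remains: how likely is a random tree to have width exactly $n$? For the height of simply generated trees the answer has been known since Flajolet, Gao, Odlyzko and Richmond \cite{FGOR93}, who iterate generating functions. The width of a tree is not determined by the widths of its subtrees, so that method does not apply. As far as we know, no local limit theorem for the width has been available, even for uniform binary or labelled trees.

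We answer the question for every offspring distribution with finite variance, and we determine exactly when the same answer persists in the stable case. Let $\zeta$ be the number of nodes and $d$ the span of the offspring distribution $p$. If $p$ is critical with variance $\sigma^2\in(0,\infty)$, then along $n\in d\mN$ and $N\in1+d\mN$,
\begin{equation}\label{intro}
\bP[W=n]\sim\frac d{n^2},\qquad
\bP[W=n\,|\,\zeta=N]=\frac d{\sigma\sqrt N}\Big(\Theta'\Big(\frac n{\sigma\sqrt N}\Big)+o(1)\Big).
\end{equation}
The second relation is uniform in $n$, and $\Theta(x)=1+2\sum_{j\ge1}(1-4j^2x^2)e^{-2j^2x^2}$ is the distribution function of the maximum of the Brownian excursion \cite{C76}. For instance, there are $N^{N-3/2}(\Theta'(n/\sqrt N)+o(1))$ rooted labelled trees with $N$ nodes and width $n$.

In the stable case, Theorem \ref{LLT} and Theorem \ref{size} show that each of the two analogues of (\ref{intro}) is equivalent to a single explicit condition on $p$, Condition (\ref{C}). Theorem \ref{joint} gives the joint local limit of width and size. By Corollary \ref{threshold}, the condition is automatic above the index
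$$\alpha_c=1+1/\sqrt2,$$
and not below it. This value has a simple origin. The root may have exactly $n$ children, and then the probability that no later generation is larger is $n^{-(\alpha-1)^2/\alpha+o(1)}$. Along a sparse sequence $p_n$ can be as large as $n^{-\alpha+o(1)}$. The product of the two beats $n^{-2}$ precisely when $\alpha<\alpha_c$. As an application, Corollary \ref{kesten} extends He's theorem on the conditioning $\{W=n\}$ to all offspring distributions satisfying (\ref{C}).

Like \cite{BV96,K98}, we read the generation sizes off the breadth-first random walk, whose maximum has an explicit law. The width differs from this maximum by an amount of order roughly $n^{1/\alpha}$, so the comparison only gives the probability that $W$ falls in a window much longer than that. The main step is to show that $\bP[W=n]$ is asymptotically monotone on such windows, starting from a large forest. This follows from a sharp bound on a Green function and a comparison principle for the limiting stable walk. The form of Condition (\ref{C}) is modelled on the criterion of Caravenna and Doney \cite{CD19} for the strong renewal theorem, where the threshold index is the value $1/2$ found by Garsia and Lamperti \cite{GL62}.

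Section \ref{s:prelim} collects estimates on the walk. Section \ref{s:forest} treats large forests, Section \ref{s:tree} a single tree, and Section \ref{s:size} trees of given size. Section \ref{s:local} contains the application to local convergence and two open problems.

\section{Preliminaries on GW trees and random walks}\label{s:prelim}

\subsection{The breadth-first walk}
Throughout, $p$ is an offspring distribution with mean $1$ and $p_1<1$, $d$ is the greatest common divisor of its support, and $f$ is its generating function. We assume that
\begin{equation}\label{DA}
f(s)-s=(1-s)^\alpha\ell(1/(1-s)),\quad 0\le s<1,
\end{equation}
with $\alpha\in(1,2]$ and $\ell$ slowly varying. This says that $p$ is attracted to a stable law of index $\alpha$. Finite variance corresponds to $\alpha=2$ and $\ell\to\sigma^2/2$.

Under $\bP_l$ we consider a forest of $l$ independent GW trees, and $\bP=\bP_1$. Let $Y_t$ be the number of nodes at height $t$, $W=\max_tY_t$ and $\zeta=\sum_tY_t$. Let $S_i$ be a sum of $i$ independent variables with law $p$. Then $Q(i,j)=\bP[S_i=j]$ is the transition matrix of $Y$. We have $Y_t\in d\mZ$ for $t\ge1$ and $\zeta\equiv l\pmod d$. \emph{Limits involving the event $\{W=n\}$ are taken along $n\in d\mN$.}

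List the nodes generation by generation, let $\xi_i$ be the out-degree of the $i$-th node, and put $X_s=l+\sum_{i\le s}(\xi_i-1)$. Then $X$ is a random walk whose only negative step is $-1$, run until its first zero $\zeta$. With $T_t=Y_0+\dots+Y_{t-1}$ and $M=\max_sX_s$, we have $Y_t=X_{T_t}$, and $X_s\le Y_t+Y_{t+1}$ for $T_t\le s\le T_{t+1}$. Hence $W\le M\le2W$.

The symbols $\ls$, $\asymp$ and the constants $c,C>0$ may depend on $p$ and on the fixed parameters $k,\lambda$ introduced later. Any other dependence is indicated. Standard facts on regular variation \cite{BGT87} are used without comment.

\subsection{Scale functions}
For $q\ge0$ define $U_q$ on $\mZ$ by $U_q(x)=0$ for $x<0$ and
$$\sum_{x\ge0}U_q(x)s^x=\frac1{f(s)-e^qs}.$$
Put $w_q(x)=U_q(x)-U_q(x-1)$, and omit the index when $q=0$. Comparing coefficients gives $U_q(0)=1/p_0$ and $\sum_jp_jU_q(x+1-j)=e^qU_q(x)$ for $x\ge0$. Optional stopping of $e^{-qs}U_q(m-X_s)$ then gives the classical formula (see e.g.\ \cite{AV19})
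\begin{equation}\label{exit}
\bE_l[e^{-q\zeta};M\le m]=U_q(m-l)/U_q(m).
\end{equation}
So $U$ is positive and nondecreasing, and $U(x)\sim x^{\alpha-1}/(\Gamma(\alpha)\ell(x))$ by Karamata's theorem. Define
$$\omega(x)=\frac{U(x)}{x+1},\qquad\Lambda(x)=\Gamma(\alpha)(x+1)U(x),\qquad a_n=\min\{a\in\mN:\Lambda(a)\ge n\},$$
where real arguments are rounded down. These vary regularly with indices $\alpha-2$, $\alpha$ and $1/\alpha$. Since $X$ is a martingale, $\bP_l[M>m]\le l/(m+1)$. For $l=1$ this says that $\omega$ is nonincreasing. Fix $\beta\in(1,\alpha)$. We often use the relations
$$a_nU(a_n)\asymp n,\quad a_n\omega(n)\asymp\frac{U(n)}{U(a_n)}\to\infty,\quad\sum_{x\le n}\omega(x)\asymp U(n),\quad\frac n{\Lambda(ba_n)}\ls b^{-\beta}\ \ (b\ge1).$$
The sequence $w(m)/U(m)=\bP[M>m]$ is positive and nonincreasing, and it is asymptotic to the increment of $\log U$. Since $\log U(rm)-\log U(m)\to(\alpha-1)\log r$, monotonicity gives
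\begin{equation}\label{srt}
w(m)/U(m)=\bP[M>m]\sim(\alpha-1)/m,\qquad w\asymp\omega\text{ on }\mZ_+.
\end{equation}
For $\lambda\ge0$, $r>0$ and $0\le x<1$, put
$$V_\lambda(r)=\sum_{j\ge0}\frac{\lambda^jr^{\alpha j+\alpha-1}}{\Gamma(\alpha j+\alpha)},\quad
\kappa_\lambda(x)=\frac{\partial}{\partial r}\frac{V_\lambda(r-x)}{V_\lambda(r)}\Big|_{r=1},\quad
\Psi(\lambda)=-(\log V_\lambda)''(1).$$
Then $\kappa_\lambda(x)/x\to\Psi(\lambda)$ as $x\to0$, $\kappa_0(x)=(\alpha-1)x(1-x)^{\alpha-2}$ and $\Psi(0)=\alpha-1$.

\begin{lem}\label{max}
{\rm(a)} For $l\le m$ we have $\bP_l[M=m]\le w(m-l)/U(m)$. The two sides are asymptotically equal when $m\to\infty$ and $l/m\to1$.

{\rm(b)} If $n\to\infty$, $m/n\to1$, $l/n\to x\in(0,1)$ and $q\Lambda(n)\to\lambda$, then $n\bE_l[e^{-q\zeta};M=m]\to\kappa_\lambda(x)$.
\end{lem}

\begin{proof}
By (\ref{exit}),
$$\bE_l[e^{-q\zeta};M=m]=\frac{w_q(m-l)}{U_q(m)}-\frac{U_q(m-1-l)\,w_q(m)}{U_q(m)U_q(m-1)}.$$
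With (\ref{srt}) this gives (a). The generating functions give
\begin{equation}\label{volterra}
U_q(y)=U(y)+(e^q-1)\sum_{z<y}U(y-1-z)U_q(z).
\end{equation}
Iterating and passing to the limit in the Riemann sums, we get $U_q(rn)/(\Gamma(\alpha)U(n))\to V_\lambda(r)$, locally uniformly in $r\ge0$. Taking differences in (\ref{volterra}) and using (\ref{srt}), we get $nw_q(rn)/(\Gamma(\alpha)U(n))\to V_\lambda'(r)$, locally uniformly in $r>0$. This proves (b).
\end{proof}

\subsection{Transition probabilities}
By (\ref{DA}), $(S_i-i)/a_i$ converges in law to a stable variable $\chi$ with $\bE e^{-\lambda\chi}=e^{\lambda^\alpha}$. Its density $g$ is continuous and positive. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL71} states that
\begin{equation}\label{gned}
\sup_{j\in d\mZ}|a_iQ(i,j)-d\,g((j-i)/a_i)|\to0.
\end{equation}
The next estimates are standard. For $\alpha<2$, (b) is the local large deviation bound of \cite{CD19}, and (d) is a Fuk-Nagaev bound \cite{N79}. We include the short proofs.

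\begin{lem}\label{trans}
Let $i\ge1$, $j\ge0$ and $y>0$.

{\rm(a)} $\bP[|S_i-i|\ge y]\ls i/\Lambda(y)$ and $\bE e^{-(S_i-i)/a_n}\le e^{Ci/n}$.

{\rm(b)} $Q(i,j)\ls\min\{1/a_i,\,U(a_i)/\Lambda(|j-i|)\}$, and $Q(i,j)\le e^{-ci}$ if $i\ge2j$.

{\rm(c)} $\sum_{1\le i\le m}Q(i,j)\ls m/\Lambda(j-m)$ for $m<j$.

{\rm(d)} For some $\epsilon_0>0$ and all $i\le j/2$, $\ Q(i,j)\le Cj^{-10}+i\sum_{m>\epsilon_0j}p_mQ(i-1,j-m)$.
\end{lem}

\begin{proof}
Write $\bar\xi=S_1-1$. For $y\ge1$, (\ref{DA}) gives $\bE e^{-\bar\xi/y}\le1+C/\Lambda(y)$, hence the second bound in (a). Since $e^{-x}-1+x\gs x^2\wedge|x|$, it also gives $\bE[(\bar\xi/y)^2\wedge|\bar\xi/y|]\ls1/\Lambda(y)$. For the first bound, split each summand according to whether it exceeds $y$. Apply Chebyshev's inequality to the small parts and Markov's inequality to the large parts.

By (\ref{gned}), $Q(i,j)\ls1/a_i$. If $S_i=j$ and $i\ge2$, then one half of the sum deviates from its mean by at least $|j-i|/2$, and the other half must take a prescribed value. Together with (a) and Cram\'er's bound, this proves (b). The nondecreasing walk $S$ stays at $j$ for a geometric time, so the sum in (c) is at most $\bP[S_m\ge j]/(1-p_0)$.

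For (d), take $\delta=(\alpha-1)/2$, $\epsilon_0=\delta/20$ and $t=\delta\log j/(\epsilon_0j)$. Then
$$\bE[e^{t\bar\xi};S_1\le\epsilon_0j]\le1+Cj^\delta(\log j)^2/\Lambda(j)=1+o(1/j).$$
So the probability that $S_i\ge j$ with no summand above $\epsilon_0j$ is $\ls e^{-tj/2}=j^{-10}$.
\end{proof}

One step of $Y$ turns bounds on intervals into pointwise bounds. Write $I_i=[i,i+a_i]$, and $\phi(I)=\sum_{i\in I}\phi(i)$ for a function $\phi\ge0$ on $\mN$.

\begin{lem}\label{smooth}
{\rm(a)} $\sum_{j/2\le i\le2j}\phi(i)Q(i,j)\ls a_j^{-1}\max_{j/2\le i\le2j}\phi(I_i)$.

{\rm(b)} If $\phi(I_i)\le a_i\omega(i)$ for all $i\geq1$, then
$$\phi([1,j])\ls U(j),\qquad\sum_{i\le j/2}\phi(i)Q(i,j)\ls1/a_j,\qquad\sum_i\phi(i)Q(i,j)\ls\omega(j).$$
\end{lem}

\begin{proof}
Cover $[j/2,2j]$ by consecutive intervals $I_i$. On the $b$-th interval counted from $j$ we have $Q(\cdot,j)\ls a_j^{-1}b^{-\beta}$, which proves (a). In (b), a similar covering gives $\phi([1,j])\ls\sum_{i\le j}\omega(i)\ls U(j)$. For $i\le j/2$ we have $Q(i,j)\ls U(a_j)/\Lambda(j)\asymp1/(a_jU(j))$, which gives the second bound. The third follows from the second, from (a), and from the exponential bound for $i\ge2j$, because $1/a_j\ls\omega(j)$.
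\end{proof}

\subsection{The width and the maximum of the walk}
Put
$$F_n(l)=\bP_l[W\le n],\qquad u_n(l)=\bP_l[W=n],\qquad v_n(l)=\omega(n-l+a_n)/U(n).$$

\begin{lem}\label{WM}
Uniformly in $1\le l\le n$ and $n/4\le j\le n$,
\begin{align}
\bP_l[W\le n<M]&\ls a_nv_n(l),\label{gap}\\
F_n(l)&\asymp U(n-l+a_n)/U(n),\label{F}\\
\bP_l[j\le W\le n]&\ls(n-j+a_n)v_n(l).\label{window}
\end{align}
\end{lem}

\begin{proof}
Let $m>n$ and $x=m-n$. Suppose that $M=m$ and $W\le n$. After $X$ first visits $m$, the next time $T_t$ comes within $m$ steps, so $X$ descends to $n$ within $m$ steps. Apply the Markov property at the visit to $m$ and at the next visit to $n$. With $q=1/m$, (\ref{exit}) gives
$$\bP_l[W\le n\,|\,M=m]\le\frac{\bP_x[\zeta\le m,M\le x]\,\bP_n[M\le m]}{\bP_m[M\le m]}\le e\,\frac{U(x)}{U_q(x)}\ls\frac m{\Lambda(x)}.$$
The last step uses $U_q(x)\gs qxU(x)^2$, which follows from (\ref{volterra}). By Lemma \ref{max}(a), with $y=n-l$,
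$$\bP_l[W\le n<M]\ls\sum_{x\ge1}\frac{\omega(y+x)}{U(n+x)}\min\Big\{1,\frac{n+x}{\Lambda(x)}\Big\}.$$
The ranges $x\le a_n$ and $a_n<x\le n$ each contribute $O(a_nv_n(l))$. The range $x>n$ contributes $O(\sum_{x>n}1/\Lambda(x))=O(1/U(n))$, which is also $O(a_nv_n(l))$ because $a_n\omega(n)\gs1$. This proves (\ref{gap}).

The upper bound in (\ref{F}) follows from (\ref{exit}) and (\ref{gap}). For the lower bound, use $F_n(l)\ge U(y)/U(n)$ and, for large $n$,
$$F_n(l)\ge F_n(n)\ge\bP[S_n\le n-a_n]\,U(a_n)/U(n).$$
If $y\le a_n$ or $n-j\ge y/2$, then (\ref{window}) follows from (\ref{F}). Otherwise it follows from (\ref{gap}) and Lemma \ref{max}(a).
\end{proof}

\section{The width of large GW forests}\label{s:forest}

In this section we bound $u_n(l)$ and find its asymptotics when $l$ is of order $n$. Nothing beyond (\ref{DA}) is needed here.

\subsection{Green functions}
For $1\le l<n\le\infty$ and $1\le j\le n$, let
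$$G_n(l,j)=\sum_{t\ge0}\bP_l[Y_t=j,\ Y_s<n\text{ for }s<t].$$
Let $G_n'(l,j)$ be the same sum over $t\ge1$, and write $G=G_\infty$. Then $u_n(l)=G_n'(l,n)F_n(n)$. Decomposing at the last generation of size at least $i$, we get
\begin{equation}\label{last}
\bP_l[i\le W<n]=\sum_{i\le j<n}G_n(l,j)\,\bP_j[Y_t<i\text{ for all }t\ge1].
\end{equation}
For $j\in I_i$ and large $i$, the last probability is at least
$$\bP[S_j\le i-1-a_i]\,F_{i-1}(i-1-a_i)\gs U(a_i)/U(i)\asymp1/(a_i\omega(i)).$$
For bounded $i$ it is at least $p_0^j$. Therefore
\begin{equation}\label{block}
G_n(l,I_i\cap[1,n))\ls a_i\omega(i)\,\bP_l[i\le W<n].
\end{equation}
Using Lemma \ref{smooth}(b) for the first bound and $\bP_l[W\ge i]\le l/i$ for the second, we deduce
\begin{equation}\label{crude}
G_n'(l,j)\ls F_n(l)\omega(j),\qquad\sum_{j\in I_i}jG(l,j)\ls l\,a_i\omega(i).
\end{equation}
Near the barrier $n$ we need a sharper estimate.

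\begin{prop}\label{green}
Let $\rho=v_n(l)U(n)/U(a_n)$ and $e(j)=1+(n-j)/a_n$. Uniformly in $1\le l<n$ and $n/4\le j\le n$,
$$G_n'(l,j)\ls\rho\,e(j).$$
In particular $u_n(l)\ls v_n(l)$, and $\sum_{l\le n}u_n(l)\ls1$.
\end{prop}

\begin{proof}
We may take $n$ large. Write $y=n-l$, $v=v_n(l)$ and $G'(j)=G'_n(l,j)$. Note that $\rho\asymp a_n\omega(n)v$ and $F_n(l)\ls nv$. Let $K<\infty$ be the maximum of $G'(j)/(\rho e(j))$ over $n/4\le j\le n$. For $j\le3n/4$, (\ref{crude}) gives $G'(j)\ls nv\omega(n)\ls\rho e(j)$. Now let $j>3n/4$ and $L\ge1$. We split
$$G'(j)=Q(l,j)+\sum_{i<n}G'(i)Q(i,j)$$
into four parts.

\emph{The first term.} If $y\le a_n$ or $n-j\ge y/2$, then $\rho e(j)\gs1/a_n\gs Q(l,j)$. Otherwise
\begin{equation}\label{source}
Q(l,j)\ls U(a_n)/\Lambda(y)\asymp\rho\,(U(a_n)/U(y))^2\le\rho.
\end{equation}

\emph{The terms $i\le j/2$.} Use (\ref{crude}) and Lemma \ref{trans}(c) on dyadic intervals:
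\begin{equation}\label{low}
\sum_{i\le j/2}G'(i)Q(i,j)\ls F_n(l)\sum_{2^r\le n}\frac{2^r\omega(2^r)}{\Lambda(n)}\ls\frac{F_n(l)}n\ls v=o(\rho).
\end{equation}

\emph{The terms $i>j/2$ with $i\ge j-La_ne(j)$.} Here $e(i)\le2Le(j)$. By (\ref{block}) and (\ref{window}), $G'(I_i\cap[1,n))\ls a_n\rho\,e(i)$. By Lemma \ref{smooth}(a), these terms contribute $O(L\rho e(j))$.

\emph{The remaining terms.} Here $e(i)\le2(j-i)/a_n$. By Lemma \ref{trans}(c), their sum is at most
\begin{equation}\label{far}
2K\rho\sum_{1\le i<j-La_n}\frac{j-i}{a_n}Q(i,j)\ls K\rho\sum_{r\ge0}\frac{2^rL\,n}{\Lambda(2^rLa_n)}\ls K\rho L^{1-\beta}.
\end{equation}

Altogether $K\le CL+CL^{1-\beta}K$. Choosing $L$ large gives $K\ls1$. The last two assertions follow by taking $j=n$ and using (\ref{F}).
\end{proof}

\subsection{The boundary layer}
Let $n\to\infty$ in $d\mN$, and let $l\in\mN$, $m\in d\mN$ and $q\ge0$ depend on $n$ in such a way that
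\begin{equation}\label{regime}
(n-l)/a_n\to\infty,\qquad m-n=O(a_n),\qquad q=O(1/\Lambda(n)).
\end{equation}
Define
$$G^q_m(j)=\sum_{t\ge1}\bE_l[e^{-qT_t};Y_t=j,\ Y_s<m\text{ for }s<t],\qquad F^q_m(j)=\bE_j[e^{-q\zeta};W\le m].$$
Both are nondecreasing in $m$, and
\begin{equation}\label{product}
\bE_l[e^{-q\zeta};W=m]=G^q_m(m)F^q_m(m).
\end{equation}
For $y\ge0$ put $j_y=m-d\lfloor ya_n/d\rfloor$ and, with $\rho$ as in Proposition \ref{green},
$$h_n^+(y)=G^q_m(j_y)/\rho,\qquad h_n^-(y)=F^q_m(j_y)U(n)/U(a_n).$$
Call a function $h\ge0$ on $[0,\infty)$ \emph{$\pm$-harmonic} if it is continuous, if
$$h(y)=\bE[h(y\pm\chi);\,y\pm\chi>0]\quad\text{for all }y\ge0,$$
and if $h(y)=O((1+y)^{\gamma_\pm})$, where $\gamma_+=1$ and $\gamma_-=\alpha-1$.

\begin{lem}\label{compact}
Every subsequence has a further subsequence along which $h_n^\pm$ converges, locally uniformly on $[0,\infty)$, to a $\pm$-harmonic function $h^\pm$. If $q=0$, then $h^-(y)\asymp(1+y)^{\alpha-1}$.
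\end{lem}

\begin{proof}
Proposition \ref{green} and (\ref{F}) show that $h_n^\pm$ is locally bounded and give the stated growth of any limit. Pass to a subsequence along which both functions converge weakly in $L^2[0,L]$ for every $L$. We have
$$G^q_m(j)=e^{-ql}Q(l,j)+\sum_{i<m}G^q_m(i)e^{-qi}Q(i,j),\qquad F^q_m(j)=e^{-qj}\sum_{i\le m}Q(j,i)F^q_m(i).$$
The exponential factors tend to $1$ uniformly, since $n/\Lambda(n)\to0$. Take $j=j_y$ with $y$ in a compact set. By (\ref{gned}), the normalized sums over $i\ge m-La_n$ converge, uniformly in $y$, to $\int_0^Lh^\pm(y')g(\pm(y'-y))\,dy'$. The other terms are negligible as $n\to\infty$ and then $L\to\infty$. In the first equation this follows from (\ref{source}), (\ref{low}) and (\ref{far}). In the second it follows from $F_m(i)\ls(1+(m-i)/a_n)U(a_n)/U(n)$ and the exponential bound in Lemma \ref{trans}(a). So the convergence is locally uniform, and the limits are continuous and satisfy the required equations.
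\end{proof}

\begin{lem}\label{compare}
Let $h$ and $\tilde h$ be both $+$-harmonic or both $-$-harmonic. If $h(y)\le\tilde h(y+s)$ for some $s\ge0$ and all $y\ge0$, then $h\le\tilde h$.
\end{lem}

\begin{proof}
Let $R$ be the random walk with steps $\pm\chi$ started from $y$, and write $\gamma=\gamma_\pm$. Let $\vartheta=\min\{t\ge1:R_t\le0\}$, which is a.s.\ finite. Then $h(y)=\bE[h(R_t);\vartheta>t]$ for every $t$, and the same holds for $\tilde h$. We first check that
\begin{equation}\label{bounded}
\sup_t\bE[(1+R_t)^\gamma;\vartheta>t]<\infty.
\end{equation}
For the sign $-$, this holds because Lemma \ref{compact} provides a $-$-harmonic function comparable to $(1+y)^\gamma$. For the sign $+$, optional stopping and $\bE[(x+\chi)^-]\le\bE e^{-x-\chi}=e^{1-x}$ give
$$\bE[R_t;\vartheta>t]\le y+\bE|R_\vartheta|\le y+\sum_{r\ge0}\bE[e^{1-R_r};\vartheta>r].$$
From any point of $[j,j+1]$, the walk is killed within $\lceil(j+1)^\alpha\rceil$ steps with probability at least $\bP[\chi<-1]$. So it visits this interval $O((j+1)^\alpha)$ times on average before $\vartheta$, and the series converges.

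Next, extend $\tilde h$ by zero to the negative half-line. For fixed $t$ we have $\tilde h(y)=\bE[\tilde h(R_t)]+o(y^\gamma)$ as $y\to\infty$. If $g_t$ is the density of $R_t-y$, then for a constant $A$ depending only on $\tilde h$,
$$\limsup_{y\to\infty}y^{-\gamma}|\tilde h(y+s)-\tilde h(y)|\le A\,\|g_t(\cdot-s)-g_t\|_{L^1}.$$
By scaling, the right side tends to $0$ as $t\to\infty$. Hence for every $\epsilon>0$ we have $h(y)-\tilde h(y)\le\epsilon(1+y)^\gamma+C_\epsilon$ for all $y$. Evaluate this at $R_t$ on $\{\vartheta>t\}$ and take expectations. Letting $t\to\infty$ and then $\epsilon\to0$, (\ref{bounded}) gives $h\le\tilde h$.
\end{proof}

\begin{prop}\label{bulk}
{\rm(a)} If $l/n\to x\in(0,1)$ and $q\Lambda(n)\to\lambda$, then
$$n\bE_l[e^{-q\zeta};W=n]\to d\,\kappa_\lambda(x).$$

{\rm(b)} For large $n\in d\mN$ we have $u_n(l)\asymp v_n(l)$, uniformly in $n/2\le l<n$.
\end{prop}

\begin{proof}
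Assume (\ref{regime}), write $v=v_n(l)$, and fix $K\ge1$. We claim that, uniformly over multiples $m\le m'$ of $d$ in $[n-Ka_n,n+Ka_n]$,
\begin{equation}\label{mono}
\bE_l[e^{-q\zeta};W=m]\le\bE_l[e^{-q\zeta};W=m']+o(v).
\end{equation}
It suffices to check this along a subsequence on which $(m'-m)/a_n\to s$ and the functions of Lemma \ref{compact} converge for both barriers. Call the limits $h^\pm$ and $\tilde h^\pm$. Monotonicity in the barrier gives $h^\pm(y)\le\tilde h^\pm(y+s)$. So $h^\pm(0)\le\tilde h^\pm(0)$ by Lemma \ref{compare}, and (\ref{mono}) follows from (\ref{product}).

Let $J$ be either $(n,n+Ka_n]$ or $(n-Ka_n,n]$. Applying (\ref{gap}) at both ends of $J$, we get for large $n$
$$\big|\bE_l[e^{-q\zeta};W\in J]-\bE_l[e^{-q\zeta};M\in J]\big|\le Ca_nv,$$
with $C$ independent of $K$. Suppose that
\begin{equation}\label{flat}
\bE_l[e^{-q\zeta};M=m]=\bE_l[e^{-q\zeta};M=n]+o(v)\quad\text{whenever }m-n=O(a_n).
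\end{equation}
Sum (\ref{mono}) over the multiples of $d$ in each of the two intervals $J$, and let $K\to\infty$. The two resulting inequalities give
\begin{equation}\label{transfer}
\bE_l[e^{-q\zeta};W=n]=d\,\bE_l[e^{-q\zeta};M=n]+o(v).
\end{equation}
In the setting of (a) we have $v\asymp1/n$, and (\ref{flat}) holds by Lemma \ref{max}(b). This proves (a).

For the lower bound in (b), we may argue along subsequences with $l/n\to x\in[1/2,1]$. If $(n-l)/a_n$ is bounded, then $u_n(l)\ge Q(l,n)F_n(n)\gs v$ by (\ref{gned}) and (\ref{F}). If $(n-l)/a_n\to\infty$, then Lemma \ref{max} and (\ref{srt}) give (\ref{flat}) with $q=0$, and also $\bP_l[M=n]\asymp v$. So (\ref{transfer}) applies.
\end{proof}

\section{The local limit theorem for critical GW trees}\label{s:tree}

For $0<\delta\le1/2$ define
$$D_n(\delta)=\frac1{U(n)}\sum_{0\le z\le\delta n}p_{n-z}\,\frac{U(z)\,U(z+a_n)}{z+1}.$$
Our condition on the offspring distribution is
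\begin{equation}\label{C}\tag{C}
\lim_{\delta\to0}\ \limsup_{n\to\infty,\ n\in d\mN}\ n^2D_n(\delta)=0.
\end{equation}
It is unchanged if $U(x)$ is replaced by any comparable function, such as $(x+1)^{\alpha-1}/\ell(x+1)$.

\subsection{A first passage decomposition}
Fix $k\in\mN$, $\lambda\ge0$ and $\eta\in(0,1/8]$, and put $q=\lambda/\Lambda(n)$. Let $\vartheta$ be the first generation of size greater than $\eta n$. On $\{\vartheta<\infty\}$ define
$$\nu(l)=\bP_k[Y_\vartheta=l],\qquad\nu^q(l)=\bE_k[e^{-qT_\vartheta};Y_\vartheta=l].$$
By the Markov property, for large $n$,
\begin{equation}\label{decomp}
0\le\bE_k[e^{-q\zeta};W=n]-A_n\le R_n,
\end{equation}
where
$$A_n=\sum_{l\le n/2}\nu^q(l)\,\bE_l[e^{-q\zeta};W=n],\qquad R_n=\sum_{n/2<l\le n}\nu(l)u_n(l).$$
The second inequality in (\ref{decomp}) is an equality when $\lambda=0$.

\begin{lem}\label{regular}
$\lim_{\eta\to0}\limsup_n|n^2A_n-dk\Psi(\lambda)|=0$.
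\end{lem}

\begin{proof}
By (\ref{crude}) and Lemma \ref{smooth}(b), $\sum_{i\le\eta n}iG(k,i)\ls U(\eta n)$. Optional stopping of the martingale $Y$ gives $\sum_ll\nu(l)=k$. The process $e^{-qT_t}Y_t$ decreases in conditional mean by at most $qY_t^2$ at each step, so
$$0\le k-\sum_ll\nu^q(l)\le q\sum_{i\le\eta n}i^2G(k,i)\ls\Lambda(\eta n)/\Lambda(n).$$
For $\delta\ge2\eta$ and $i\le\eta n$, Lemma \ref{trans}(a) gives $\bE[S_i;S_i>\delta n]\ls i/U(\delta n)$. Hence $\sum_{l>\delta n}l\nu(l)\ls U(\eta n)/U(\delta n)$. Thus, as $n\to\infty$ and then $\eta\to0$, the measure with mass $l\nu^q(l)$ at $l/n$ converges to a point mass $k$ at $0$. By Proposition \ref{bulk}(a), which holds uniformly for $l/n\in[\eta,1/2]$,
$$n^2A_n=d\sum_{l\le n/2}l\nu^q(l)\,\frac{\kappa_\lambda(l/n)}{l/n}+o(1).$$
The ratio $\kappa_\lambda(x)/x$ is bounded on $(0,1/2]$ and tends to $\Psi(\lambda)$ at $0$.
\end{proof}

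\begin{lem}\label{irregular}
{\rm(a)} If $4\eta\le\delta\le1/2$, then $R_n\le CD_n(\delta)+(C_\delta\,\eta^{\alpha-1}+o(1))n^{-2}$.

{\rm(b)} Let $k=1$. There is $z_0\in d\mN$ such that $D_{n-z_0}(\eta/16)\ls R_n$ for all large $n\in d\mN$.
\end{lem}

\begin{proof}
(a) Put $B(x)=\sum_{i\le\eta n}iG(k,i)Q(i-1,x)$. Since $Q(i-1,x)\le Q(i,x)/p_0$, (\ref{crude}) and Lemma \ref{smooth}(b) give $B(x)\ls\omega(x)$. For $x>2\eta n$ they give $B(x)\ls1/a_x=o(\omega(n))$. For $n/2<l\le n$, Lemma \ref{trans}(d) now yields
$$\nu(l)\ls n^{-9}+\sum_{m>\epsilon_0n/2}p_mB(l-m)\ls\sum_{x\le2\eta n}p_{l-x}\,\omega(x)+o(n^{-2}).$$
Here we used $\sum_{m>\epsilon_0n/2}p_m\ls1/\Lambda(n)$ and $\omega(n)/\Lambda(n)\asymp n^{-2}$. As $\sum_lu_n(l)\ls1$, the substitution $z=n-l+x$ gives
$$R_n\ls\sum_{z\le3n/4}p_{n-z}\sum_{x\le z\wedge2\eta n}\omega(x)\,u_n(n-z+x)+o(n^{-2}).$$
By (\ref{F}) and Proposition \ref{green}, the inner sum is
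$$\ls\frac1{U(n)}\Big(\omega(z)U(a_n)+\sum_{x<z}\omega(x)\omega(z-x)\Big)\ls\frac{\omega(z)U(z+a_n)}{U(n)}.$$
So the terms $z\le\delta n$ contribute $O(D_n(\delta))$. For $z>\delta n$ we have $z-x\ge\delta n/2$, and the inner sum is $\ls U(2\eta n)\omega(\delta n/2)/U(n)$. Since $\sum_{z\le3n/4}p_{n-z}\ls1/\Lambda(n)$, this proves (a).

(b) Let $n'=\lfloor\eta n\rfloor+1$ and $B'(x)=\sum_{i<n'}iG_{n'}(1,i)Q(i-1,x)$. At most one node can be the parent of more than half of a generation. Therefore, for $l>n/2$,
\begin{equation}\label{nulow}
\nu(l)\ge\sum_{x<l/2}p_{l-x}B'(x).
\end{equation}
We claim that, for some $x_0$, we have $B'(x)\gs\omega(x)$ for all $x\in d\mN$ with $x_0\le x\le\eta n/8$. To see this, use (\ref{last}) for $\bP[x\le W<n']$. By (\ref{srt}), this probability is at least $\bP[2x\le M\le8x]\gs1/x$. By (\ref{F}) and Lemma \ref{trans}(a), for large $x$ and all $i\ge x$,
$$\bP_i[Y_t<x\text{ for all }t\ge1]=\bE F_{x-1}(S_i)\ls\frac{U(a_x)}{U(x)}\,\bE e^{(x-S_i)/a_x}\ls\frac{e^{-(i-x)/(2a_x)}}{a_x\omega(x)}.$$
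By (\ref{crude}), $G(1,[i,i+a_x])\ls a_x\omega(x)/x$ for $i\ge x$. So the states $i>x+La_x$ contribute $O(e^{-L/2}/x)$ to (\ref{last}). For a large fixed $L$ we conclude that
$$G_{n'}(1,[x,x+La_x]\cap[1,n'))\gs a_x\omega(x)/x.$$
On this interval $Q(i-1,x)\gs1/a_x$ by (\ref{gned}), and the claim follows.

Choose $z_0\in d\mN$ with $z_0\ge2x_0$, and insert (\ref{nulow}) into $R_n$. Let $z\in d\mN$ with $z_0\le z\le\eta n/8$. By (\ref{F}) and Proposition \ref{bulk}(b), the coefficient of $p_{n-z}$ is
$$\gs\omega(z)\sum_{y\in d\mZ,\ 0\le y\le z/2}u_n(n-y)\gs\frac{\omega(z)U(z+a_n)}{U(n)}.$$
Since $\omega(z-z_0)\ls\omega(z)$, (b) follows.
\end{proof}

\subsection{The criterion}

\begin{theo}\label{LLT}
Assume (\ref{DA}). Then $\liminf_nn^2\bP[W=n]\ge d(\alpha-1)$, and
$$\lim_{n\to\infty}n^2\,\bP[W=n]=d(\alpha-1)$$
holds if and only if (\ref{C}) holds. In that case, for every $k\in\mN$ and $\lambda\ge0$,
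\begin{equation}\label{laplace}
\lim_{n\to\infty}n^2\,\bE_k[e^{-\lambda\zeta/\Lambda(n)};W=n]=dk\Psi(\lambda).
\end{equation}
\end{theo}

\begin{proof}
The lower bound follows from (\ref{decomp}) and Lemma \ref{regular}. Assume (\ref{C}). Letting $\eta\to0$ and then $\delta\to0$ in Lemma \ref{irregular}(a), we get
\begin{equation}\label{Rsmall}
\lim_{\eta\to0}\limsup_nn^2R_n=0,
\end{equation}
and (\ref{laplace}) follows. Conversely, assume that $n^2\bP[W=n]\to d(\alpha-1)$. Then (\ref{decomp}) and Lemma \ref{regular}, with $k=1$ and $\lambda=0$, give (\ref{Rsmall}). Now Lemma \ref{irregular}(b) gives (\ref{C}).
\end{proof}

The same argument shows, without (\ref{C}), that for fixed $k$ and large $n\in d\mN$,
\begin{equation}\label{twosided}
n^{-2}\ls u_n(k)\ls n^{-2}+D_n(1/2).
\end{equation}

\begin{cor}\label{threshold}
{\rm(a)} Condition (\ref{C}) holds whenever $\alpha>\alpha_c$, and in particular whenever the variance is finite. For any $\alpha$, it holds if $p_n=O(n^{-1-\alpha}\ell(n))$, and in particular if $(p_{dn})$ is eventually nonincreasing.

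{\rm(b)} Let $1<\alpha<2$. Condition (\ref{C}) holds for all critical $p$ such that $n^\alpha\sum_{j>n}p_j$ has a positive finite limit if and only if $\alpha\ge\alpha_c$.
\end{cor}

\begin{proof}
Let $\alpha>3/2$. Then $\omega U$ varies regularly with index $2\alpha-3>0$, and $\sum_{j\ge n/2}p_j\ls1/\Lambda(n)$. So
$$n^2D_n(\delta)\ls\frac{nU(a_n)}{U(n)^2}\cdot\Lambda(n)\sum_{z\le n/2}p_{n-z}\,\omega(z)+\delta^{2\alpha-3}+o(1).$$
The factor $\Lambda(n)\sum_zp_{n-z}\omega(z)$ is bounded. The factor before it varies regularly with index $4-2\alpha-1/\alpha$, which is negative for $\alpha>\alpha_c$. This proves the first assertion. If $p_n\ls1/(n\Lambda(n))$, then for any $\alpha$ we have $n^2D_n(\delta)\ls U(\delta n)U(\delta n+a_n)/U(n)^2\to\delta^{2\alpha-2}$. This completes (a).

In (b) with $\alpha=\alpha_c$, the factor $nU(a_n)/U(n)^2$ is bounded. The other factor tends to $0$, because $\omega(z)\to0$ and $p_n=o(n^{-\alpha})$. So (\ref{C}) holds. For $\alpha<\alpha_c$ we can choose $b$ with $\alpha<b<4-\alpha-1/\alpha$. For $n\ge2$ put
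\begin{equation}\label{example}
p_n=c_0n^{-b}\ \text{ if $n$ is a power of $4$},\qquad p_n=c_0n^{-1-\alpha}\ \text{ otherwise}.
\end{equation}
Here $c_0$ is small, and $p_0,p_1$ are chosen to make $p$ a critical distribution. The tail has the required form because $b>\alpha$. Along the powers of $4$,
$$n^2D_n(\delta)\gs n^2p_nU(a_n)/U(n)\asymp n^{4-\alpha-1/\alpha-b}\to\infty.\qedhere$$
\end{proof}

\section{The local limit theorem for GW trees of given size}\label{s:size}

\subsection{The size of a tree of given width}
By Dwass's formula \cite{D69} and (\ref{gned}), along $N\in1+d\mN$,
\begin{equation}\label{dwass}
\bP[\zeta=N]=Q(N,N-1)/N\sim d\,g(0)/(Na_N).
\end{equation}
Under $\bP_b$, $\zeta$ is a sum of $b$ independent variables with this law. So Gnedenko's theorem, now with index $1/\alpha$, gives as $b\to\infty$
\begin{equation}\label{gned2}
\sup_{N\in b+d\mZ}|\Lambda(b)\bP_b[\zeta=N]-d\,g_*(N/\Lambda(b))|\to0.
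\end{equation}
Here $g_*$ is a one-sided stable density. It is bounded and uniformly continuous on the line, and positive on $(0,\infty)$. In particular $\bP_b[\zeta=N]\ls1/\Lambda(b)$.

\begin{lem}\label{sizelem}
Assume only (\ref{DA}), and fix $k$. For large $n\in d\mN$ and all $N$,
\begin{equation}\label{expbound}
\Lambda(n)\,\bP_k[\zeta=N\,|\,W=n]\ls e^{-cN/\Lambda(n)}.
\end{equation}
Moreover, the left side is asymptotically equicontinuous as a function of $N/\Lambda(n)$, for $N\in k+d\mZ$.
\end{lem}

\begin{proof}
Write $L=\Lambda(n)$, so that $n=o(L)$. Let $\theta$ be the first generation of size at least $n$.

\emph{Step 1: the tail of $\zeta$.} By (\ref{gned2}), from any point of $[1,2n]$ the walk $X$ reaches $0$ within $L$ steps with probability at least $c$. Hence, from any starting point,
\begin{equation}\label{strip}
X\text{ stays in $[1,2n]$ for $t$ steps with probability}\ls e^{-ct/L}.
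\end{equation}
Let $\mathcal A_t$ be the event that $\zeta>t$ and that $Y_s\le n$ whenever $T_s\le t$. It is determined by $X$ up to time $t$, and it forces $X\le2n$ up to time $t-n$. So $\bP_l[\mathcal A_t]\ls\bP_l[\mathcal A_L]e^{-ct/L}$ for $t\ge L$. By (\ref{dwass}), $\bP_k[\mathcal A_L]\ls1/n$. By Markov's inequality, (\ref{crude}) and (\ref{F}),
$$\bP_n[\mathcal A_L]\le L^{-1}\sum_{j\le n}jG_{n+1}(n,j)\ls n/L+F_{n+1}(n)\ls F_n(n).$$
Since $\{W\le n,\zeta>t\}\subset\mathcal A_t$, we get
$$\bP_n[\zeta>t\,|\,W\le n]\ls e^{-ct/L}.$$
This controls $\zeta-T_\theta$ given $W=n$. To control $T_\theta$, note that for $l<n$, by (\ref{crude}) and Proposition \ref{green},
$$\bE_l[T_\theta;W=n]=\sum_{j<n}jG_n(l,j)u_n(j)\ls nv_n(l)+U(n)\sum_{j<n}u_n(j)\ls U(n).$$
Hence $\bP_l[W=n,T_\theta>L]\ls1/n$. For $t\ge L$, apply the Markov property at the first generation $s$ with $T_s\ge t$:
$$\bP_k[W=n,T_\theta>t+n+L]\ls\bP_k[\mathcal A_t]/n\ls n^{-2}e^{-ct/L}.$$
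Together with (\ref{twosided}), these bounds give $\bP_k[\zeta>t\,|\,W=n]\ls e^{-ct/L}$ for all $t\ge0$.

\emph{Step 2: the final descent.} Let $\delta\le1/2$ and $b=\lfloor\delta n\rfloor$. Let $\varrho$ be the first time after $T_\theta$ at which $X=b$. Let $\mathcal E$ be the event that $Y_\theta=n$ and that $Y_s\le n$ whenever $T_s\le\varrho$. It contains $\{W=n\}$ and is determined by $X$ up to time $\varrho$. On $\mathcal E$, we can have $W\ne n$ only if $X$ exceeds $n$ after time $\varrho$. Given the past, this has probability at most $\delta$. Therefore
$$\bP_k[\mathcal E,\varrho\ge t]\le2\bP_k[W=n,\zeta\ge t]\ls u_n(k)e^{-ct/L}.$$

Take first $\delta=1/2$. Write $\zeta=\varrho+\zeta'+\zeta''$, where $\zeta'$ is the time that $X$ takes to descend from $b$ to $\lfloor b/2\rfloor$. The two final pieces of the walk are independent of each other and of the past. If $W=n$ and $\zeta=N$, then $X\le2n$ throughout, and one of the three terms is at least $N/3$. This has an exponentially small cost, by the last display or by (\ref{strip}). At least one of $\zeta',\zeta''$ is a different term, and it must take a prescribed value, which has probability $\ls1/L$. This proves (\ref{expbound}).

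For general $\delta$, apply the Markov property when $X$ first exceeds $n$ after $\varrho$. It gives $\bP_k[\mathcal E,W\ne n,\zeta=N]\ls u_n(k)\delta/L$. By (\ref{gned2}), uniformly in $N\in k+d\mZ$,
$$L\,\bP_k[\zeta=N\,|\,W=n]=\frac{dL}{\Lambda(b)u_n(k)}\,\bE_k\Big[g_*\Big(\frac{N-\varrho}{\Lambda(b)}\Big);\mathcal E\Big]+O(\delta)+o(1).$$
For fixed $\delta$, the first term is equicontinuous in $N/L$, since $\bP_k[\mathcal E]\le2u_n(k)$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{theo}\label{joint}
There is a continuous function $\psi$ on $[0,\infty)$, depending only on $\alpha$, such that $\psi(t)\ls e^{-ct}$ and $\int_0^\infty e^{-\lambda t}\psi(t)\,dt=\Psi(\lambda)$. If (\ref{DA}) and (\ref{C}) hold, then for every $k\in\mN$,
$$\lim_{n\to\infty}\ \sup_{N\in k+d\mZ_+}\big|n^2\Lambda(n)\,\bP_k[W=n,\zeta=N]-d^2k\,\psi(N/\Lambda(n))\big|=0.$$
\end{theo}

\begin{proof}
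Assume (\ref{C}). Regard $n^2\Lambda(n)\bP_k[W=n,\zeta=N]$ as a step function of $t=N/\Lambda(n)$. By Theorem \ref{LLT} and Lemma \ref{sizelem}, these functions are asymptotically equicontinuous and bounded by $Ce^{-ct}$. So every subsequence has a further subsequence converging uniformly to a continuous function. By (\ref{laplace}), the limit has Laplace transform $d^2k\Psi$, which determines it. Finally, $\psi$ exists for every $\alpha$, because Corollary \ref{threshold} provides a distribution of index $\alpha$ satisfying (\ref{C}).
\end{proof}

\subsection{The width of a tree of given size}
Define
$$\varphi(x)=x^{-2-\alpha}\psi(x^{-\alpha})/g(0),\quad x>0.$$
This is the density of the supremum of the normalized excursion of the stable process whose value at time $1$ is $\chi$. To check this, let $\bN$ be the excursion measure of that process above its infimum, and write $\zeta$ and $M$ for the duration and supremum of an excursion. The function $V_\lambda$ has Laplace transform $s\mapsto1/(s^\alpha-\lambda)$, so it is the $\lambda$-scale function. The two-sided exit formula \cite[Theorem 8.1]{K14} and the exponential formula give $\bN[1-e^{-\lambda\zeta}\mathbf 1\{M\le r\}]=V'_\lambda(r)/V_\lambda(r)$. Hence
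$$\bN[e^{-\lambda\zeta};M\in dr]=-(\log V_\lambda)''(r)\,dr=r^{-2}\Psi(\lambda r^\alpha)\,dr.$$
So $(M,\zeta)$ has density $r^{-2-\alpha}\psi(tr^{-\alpha})$ under $\bN$. It remains to divide by the density $g(0)t^{-1-1/\alpha}$ of $\zeta$ at $t=1$.

\begin{theo}\label{size}
Assume (\ref{DA}). Then, as $N\to\infty$ in $1+d\mN$,
\begin{equation}\label{sizeLLT}
\sup_{n\in d\mN}\Big|\frac{a_N}d\,\bP[W=n\,|\,\zeta=N]-\varphi\Big(\frac n{a_N}\Big)\Big|\to0
\end{equation}
if and only if (\ref{C}) holds.
\end{theo}

\begin{proof}
Put $t=N/\Lambda(n)$. By (\ref{dwass}),
\begin{equation}\label{bayes}
\frac{a_N}d\,\bP[W=n\,|\,\zeta=N]\sim\frac{t\,(a_N/n)^2}{d^2g(0)}\cdot n^2\Lambda(n)\,\bP[W=n,\zeta=N].
\end{equation}
When $x=n/a_N$ stays in a compact subset of $(0,\infty)$, we have $t\sim x^{-\alpha}$.

Assume (\ref{C}). Theorem \ref{joint} gives (\ref{sizeLLT}) uniformly for $x$ in compact subsets of $(0,\infty)$. The function $\varphi$ tends to $0$ at $0$ and at $\infty$, so it remains to show that (\ref{bayes}) is small for extreme $x$. For bounded $n$ it is exponentially small in $N$, since $X$ must stay in $[1,2n]$ up to time $N-1$. For large $n$, (\ref{expbound}) bounds it by $Ctx^{-2}e^{-ct}$. This is $O(x^{-2})$ for $x\ge1$. For $x\le1$ we have $1/x\ls t$, so it is $O(t^3e^{-ct})$, which is small when $x$ is small.

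Conversely, assume (\ref{sizeLLT}). By (\ref{bayes}), $n^2\Lambda(n)\bP[W=n,\zeta=N]-d^2\psi(t)\to0$, uniformly for $t$ in compact subsets of $(0,\infty)$. Summing over $N$ gives, for every $K>1$,
$$n^2\,\bP[W=n,\ 1/K\le\zeta/\Lambda(n)\le K]\to d\int_{1/K}^K\psi(t)\,dt.$$
By (\ref{expbound}), which does not require (\ref{C}), the conditional probability given $W=n$ that $\zeta/\Lambda(n)\notin[1/K,K]$ is $O(1/K)+o(1)$. Letting $K\to\infty$, we obtain $n^2\bP[W=n]\to d\Psi(0)=d(\alpha-1)$. Theorem \ref{LLT} now gives (\ref{C}).
\end{proof}

When the variance is finite, (\ref{C}) holds by Corollary \ref{threshold}. Also $a_N\sim\sigma\sqrt{N/2}$, and the stable process is $\sqrt2$ times a Brownian motion. So Theorem \ref{LLT} and Theorem \ref{size} reduce to (\ref{intro}). Uniform rooted labelled trees, plane trees and full binary trees correspond to $(\sigma^2,d)=(1,1)$, $(2,1)$ and $(1,2)$.

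\section{Local convergence and open problems}\label{s:local}

Let $\tau$ be the GW tree, and let $r_b(\tau)$ be its restriction to heights at most $b$. Kesten's immortal tree $\tau^*$ \cite{K86} is characterized by
$$\bP[r_b(\tau^*)=\bt]=Y_b(\bt)\,\bP[r_b(\tau)=\bt].$$
Local convergence to $\tau^*$ means that the law of $r_b$ converges for every $b$. As in \cite{AD14,H15}, it follows from ratio limits.

\begin{cor}\label{kesten}
Assume (\ref{DA}) and (\ref{C}). Then the tree $\tau$ conditioned on $\{W=n\}$ converges locally to $\tau^*$. So does $\tau$ conditioned on $\{W=n,\zeta=N\}$, if $N\in1+d\mN$ and $N/\Lambda(n)\to t$ with $\psi(t)>0$.
\end{cor}

\begin{proof}
Let $\bt$ be a possible value of $r_b(\tau)$, with $k$ nodes at height $b$ and $m$ nodes below that height. For large $n$, the two conditional probabilities of $\{r_b(\tau)=\bt\}$ equal $\bP[r_b(\tau)=\bt]$ multiplied by
$$\frac{\bP_k[W=n]}{\bP[W=n]}\qquad\text{and}\qquad\frac{\bP_k[W=n,\zeta=N-m]}{\bP[W=n,\zeta=N]}$$
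respectively. Both ratios tend to $k$, by Theorem \ref{LLT} and Theorem \ref{joint}.
\end{proof}

\begin{rem}
Some assumption beyond (\ref{DA}) is needed here. Take the distribution (\ref{example}), and let $n$ run through the powers of $4$. The terms $z\ge1$ in $D_n(1/2)$ sum to $O(n^{-2})$. So (\ref{twosided}) and (\ref{F}) give $\bP[W=n]\ls p_nF_n(n)=\bP[Y_1=n,W=n]$. Given $W=n$, the root therefore has $n$ children with probability bounded away from $0$, although the tree is critical.
\end{rem}

We end with two questions that our arguments leave open.

(Open Problems) Do the height and the width of a tree of given size satisfy a joint local limit theorem? What replaces Condition (\ref{C}) and the rate $n^{-2}$ for critical offspring distributions attracted to a stable law of index $1$?

\end{document}
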